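\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A solution of an Erd\H{o}s--Pach problem for distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{2020 Mathematics Subject Classification: 52C10 (05B05)}

\begin{abstract}
A planar set is in general position if it has no three points on a line and no four points on a circle.
Erd\H{o}s and Pach asked whether there is a constant $c>0$ such that every large $n$-point set in general position has a point with at least $(1/3+c)n$ distinct distances to the other points.
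In this paper, we prove that the answer is yes, and that it suffices to exclude collinear triples.
This improves Szemer\'edi's bound for such sets by a constant factor.
An analogous result holds in every dimension.
\end{abstract}

\textbf{Key words}: Distance sets, distinct distances, general position.

\section{Introduction}

Let $X\subset\R^d$ be a set of $n\ge 2$ points. For $x\in X$, put
\[
A_x(X)=\{\|x-y\| \mid y\in X,\ y\ne x\},\qquad A(X)=\bigcup_{x\in X}A_x(X),
\]
where $\|\cdot\|$ is the Euclidean norm. The set $X$ is an {\it $s$-distance set} when $|A(X)|=s$.
We write $s(x)=|A_x(X)|$ and
\[
\bar s(X)=\frac1n\sum_{x\in X}s(x),
\]
so that $\bar s(X)\le\max_{x}s(x)\le|A(X)|$.
We say that $X$ is {\it nondegenerate} if no hyperplane contains $d+1$ of its points.
A nondegenerate planar set is in {\it general position} if, in addition, no circle contains four of its points.

A classical problem is to find how small these quantities can be for a planar set of a given type.
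Without any restriction, the least value of $|A(X)|$ is $\Omega(n/\log n)$ by Guth and Katz \cite{GK15}, and it is $o(n)$ because of the square grid.
For nondegenerate sets it is linear in $n$. Szemer\'edi conjectured that it equals $\lfloor n/2\rfloor$, the value for the regular polygon (see \cite{E75} and \cite[Problem 1082]{Bloom}).
Altman \cite{A63} proved this for sets in convex position.
For such sets, $\max_x s(x)$ was studied by Dumitrescu \cite{D06} and by Nivasch, Pach, Pinchasi and Zerbib \cite{NPPZ}, see Table~\ref{tb:1}.
The bounds known without convexity are recalled in Theorem~\ref{thm:known}.

\begin{table}[h]
\begin{center}
\begin{tabular}{lcc}
\hline
$X\subset\R^2$ & $|A(X)|$ & $\max_x s(x)$\\
\hline
no three collinear & $\lfloor n/3\rfloor+1$ & $(n-1)/3$\\
convex position & $\lfloor n/2\rfloor$ & $(13/36+\varepsilon_0)n-O(1)$\\
\hline
\end{tabular}
\caption{Earlier lower bounds for $n\ge4$, where $\varepsilon_0\approx 1/23000$}
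\label{tb:1}
\end{center}
\end{table}

\begin{theorem}\label{thm:known}
Let $X$ be a set of $n\ge4$ points in $\R^2$ with no three collinear.
\begin{itemize}
\item[{\rm (1)}] {\rm (Szemer\'edi, see \cite{E75})} $\bar s(X)\ge (n-1)/3$.
\item[{\rm (2)}] {\rm (\'Agoston and Bhowmick \cite{AB26})} $|A(X)|\ge\lfloor n/3\rfloor+1$.
\end{itemize}
\end{theorem}

Part (1) comes from counting isosceles triangles, and the recent part (2) combines this count with properties of the diameter graph.
To our knowledge, no lower bound with a leading coefficient larger than $1/3$ was known for $|A(X)|$ or $\max_x s(x)$, even in general position.

Nozaki and Shinohara \cite{NS20} showed that the regular dodecahedron is the only largest $5$-distance set in $\R^3$.
They regard a distance set as an edge coloring of a complete graph and argue in two stages.
A combinatorial argument forces a configuration of a restricted type, and then rank and positivity conditions on Gram matrices decide whether such a configuration can be realized.
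In the present paper, we argue in two loosely similar stages for sets of unbounded size, and obtain the following main theorem.

\begin{theorem}\label{thm:main}
There exists an absolute constant $c>0$ such that every set $X$ of $n\ge2$ points in $\R^2$ with no three collinear satisfies
\[
\bar s(X)\ge\Bigl(\frac13+c\Bigr)(n-1).
\]
In particular, some point of $X$ determines at least $(1/3+c)(n-1)$ distances, and a planar $s$-distance set with no three collinear points has at most $3s/(1+3c)+1$ points.
\end{theorem}

This settles the problem of Erd\H{o}s \cite{E87} and Erd\H{o}s and Pach \cite{EP90}, who asked for a bound $\max_x s(x)\ge(1/3+c)n$ for large sets in general position (see also \cite[Problem 654]{Bloom}).
Our constant is obtained by compactness, and we do not give a numerical value.
We do not prove Szemer\'edi's conjecture, and we do not treat Erd\H{o}s's variant in which only concyclic quadruples are excluded.
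For the different problem of sets with no isosceles triangle, an improvement of the elementary bound by a constant factor was recently obtained by Pham and Shen \cite{PS26}.

Theorem~\ref{thm:main} is the planar case of the next result.

\begin{theorem}\label{thm:general}
For each $d\ge2$ there exists $c_d>0$ such that every nondegenerate set $X\subset\R^d$ with $n\ge2$ points satisfies
\[
\bar s(X)\ge\Bigl(\frac1{d+1}+c_d\Bigr)(n-1).
\]
\end{theorem}

The configurations produced by our first stage are random ones.
An {\it equidistant system of order $q$} in $\R^d$ is a random tuple $(x_0,x_1,\ldots,x_q)$ of points of $\R^d$ such that
\begin{itemize}
\item[{\rm (i)}] the points are pairwise independent, and have the same compactly supported distribution $\nu$;
\item[{\rm (ii)}] $\|x_0-x_1\|=\cdots=\|x_0-x_q\|$ almost surely.
\end{itemize}
The system is {\it trivial} if $\nu$ is a point mass. The proof of Theorem~\ref{thm:general} rests on the following reduction.

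\begin{theorem}\label{thm:sub}
Suppose that the infimum of $\bar s(X)/(|X|-1)$ over all nondegenerate sets $X\subset\R^d$ with at least two points is $1/(d+1)$.
Then $\R^d$ has a nontrivial equidistant system of order $d+1$.
\end{theorem}

The reason is that a set which nearly attains Szemer\'edi's bound is close to a block design, whose blocks lie on spheres centered at points of the set.
In the second stage we compare the block size $d+1$ with the rank of a Gram matrix of squared distance functions, which is at most $d+1$.
This comparison is in the spirit of Bose's inequality for resolvable designs \cite{B42}.
It can hold only with equality, and the spheres of small radius show that equality is impossible.

Section~\ref{sec:2} deals with the distance coloring of a set that is nearly extremal.
In Section~\ref{sec:3}, we pass to a limit and prove Theorem~\ref{thm:sub}.
The Gram matrix is introduced in Section~\ref{sec:4}.
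In Section~\ref{sec:5}, we show that all equidistant systems of order $d+1$ in $\R^d$ are trivial, and deduce Theorems~\ref{thm:main} and \ref{thm:general}.
From now on, $d\ge2$ is fixed and $q=d+1$.

\section{Distance colorings and their classes}\label{sec:2}

Let $X\subset\R^d$ be a nondegenerate set with $n\ge2$ points, and color each pair of points by its distance.
A {\it class} is a pair $(x,C)$, where $x\in X$ and $C=\{y\in X\mid \|x-y\|=r\}$ for some $r\in A_x(X)$.
We call $x$ the {\it center} and $|C|$ the {\it size} of the class.
Let $\mathcal C$ be the set of all classes. The classes with center $x$ partition $X\setminus\{x\}$, so
\begin{equation}\label{eq:basic}
|\mathcal C|=n\,\bar s(X),\qquad \sum_{(x,C)\in\mathcal C}|C|=n(n-1).
\end{equation}
We define $\varepsilon=\varepsilon(X)$ and $\delta=\delta(X)$ by
\[
\bar s(X)=\Bigl(\frac1q+\varepsilon\Bigr)(n-1),\qquad \delta=q^2(q+1)\varepsilon .
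\]
The first lemma is Szemer\'edi's argument with its error term retained.

\begin{lemma}\label{lem:variance}
Two distinct points of $X$ lie together in at most $d$ classes, and
\[
\sum_{(x,C)\in\mathcal C}(|C|-q)^2\le q^2\varepsilon\, n(n-1).
\]
In particular, $\varepsilon\ge0$.
\end{lemma}

\begin{proof}
If $y,z\in C$ are distinct, then the center $x$ lies on the hyperplane bisecting $y$ and $z$.
There are at most $d$ such points $x$, and $x$ and $y$ determine the class.
Hence $\sum|C|(|C|-1)\le d\,n(n-1)$, which gives $\sum|C|^2\le q\,n(n-1)$ by \eqref{eq:basic}.
Using \eqref{eq:basic} again, we obtain
\[
\sum(|C|-q)^2\le\Bigl(q-2q+q^2\Bigl(\frac1q+\varepsilon\Bigr)\Bigr)n(n-1)=q^2\varepsilon\,n(n-1).\qedhere
\]
\end{proof}

Thus most classes have size $q$ when $\varepsilon$ is small. Choosing one of them at random gives an approximate equidistant system.

\begin{proposition}\label{prop:tuple}
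There is a random tuple $(x_0,x_1,\ldots,x_q)$ of points of $X$ such that $\|x_0-x_1\|=\cdots=\|x_0-x_q\|$ and
\begin{equation}\label{eq:approx}
\left|\PP\bigl((x_i,x_j)\in E\bigr)-\frac{|E|}{n^2}\right|\le\delta
\end{equation}
for all $i\ne j$ and all $E\subset X\times X$.
\end{proposition}

\begin{proof}
Let $M$ be the sum of the sizes of all classes of size $q$.
An integer $k\ne q$ satisfies $k\le q+|k-q|\le(q+1)(k-q)^2$.
By Lemma~\ref{lem:variance}, the sizes of the other classes therefore add up to at most $\delta n(n-1)$. Putting $W=M+n$, we have
\begin{equation}\label{eq:W}
(1-\delta)n^2\le W\le n^2 .
\end{equation}

We assign weights to the tuples in $X^{q+1}$.
A tuple $(x,y_1,\ldots,y_q)$ has weight $1/d!$ if $(x,\{y_1,\ldots,y_q\})$ is a class of size $q$.
A constant tuple $(x,\ldots,x)$ has weight $1$, and all other tuples have weight $0$.
Each class of size $q$ contributes $q!/d!=q$, so the total weight is $W$.
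We choose $(x_0,\ldots,x_q)$ with probability equal to its weight divided by $W$.

Fix $i\ne j$. Let $w(y,z)$ be the total weight of the tuples with $y$ in position $i$ and $z$ in position $j$. We claim that $w(y,z)\le1$.
If $y=z$, then only the constant tuple contributes.
If $y\ne z$ and $0\in\{i,j\}$, then the class is determined, and there are $d!$ ways to order its remaining points.
If $y\ne z$ and $0\notin\{i,j\}$, then there are at most $d$ classes by Lemma~\ref{lem:variance}, and $(d-1)!$ orderings for each. This proves the claim.

The numbers $1-w(y,z)$ are nonnegative, and their sum over $X\times X$ is $n^2-W\le\delta n^2$. Hence, by \eqref{eq:W},
\[
\PP\bigl((x_i,x_j)\in E\bigr)\ge\frac1{n^2}\sum_{(y,z)\in E}w(y,z)\ge\frac{|E|}{n^2}-\delta .
\]
The same inequality for the complement of $E$ gives the other half of \eqref{eq:approx}.
\end{proof}

\section{Normalized sets and their limits}\label{sec:3}

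A sequence of finite sets may spread over many scales, in which case it has no useful limit.
We first show that this does not happen when $\delta$ tends to $0$.

Among the closed balls containing at least $3n/4$ points of $X$, there is one of least radius.
This radius is positive because $3n/4>1$.
We say that $X$ is {\it normalized} if the unit ball $B$ centered at the origin is such a ball of least radius.
Every $X$ can be normalized by a similarity, and this does not change $\delta(X)$.

\begin{lemma}\label{lem:tight}
If $X$ is nondegenerate and normalized, then at most $4\delta n$ points of $X$ lie outside $3B$.
\end{lemma}

\begin{proof}
Let $F=X\setminus 3B$ and $p=|F|/n$, and take the random tuple of Proposition~\ref{prop:tuple}.
If $x_0\in B$ and $x_1\in F$, then
\[
\|x_2\|\ge\|x_2-x_0\|-1=\|x_1-x_0\|-1\ge\|x_1\|-2>1,
\]
so $x_2\notin B$. Applying \eqref{eq:approx} to $(x_0,x_1)$ and to $(x_1,x_2)$, we obtain
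\[
\frac34\,p-\delta\le\PP(x_0\in B,\ x_1\in F)\le\PP(x_1\in F,\ x_2\notin B)\le\frac14\,p+\delta .
\]
Therefore $p\le4\delta$.
\end{proof}

We use the following standard facts on probability measures on Euclidean spaces \cite{Bil}.
A tight sequence has a weakly convergent subsequence.
If $\mu_k\to\mu$ weakly, then $\mu_k\otimes\mu_k\to\mu\otimes\mu$ weakly, and $\mu(U)\le\liminf\mu_k(U)$ for every open set $U$.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
By the hypothesis, there are normalized nondegenerate sets $X_k$ with $\delta_k=\delta(X_k)\to0$.
Let $\nu_k$ be the uniform distribution on $X_k$, and let $\mu_k$ be the distribution on $(\R^d)^{q+1}$ of the tuple given by Proposition~\ref{prop:tuple}.

By Lemma~\ref{lem:tight}, $\nu_k(\R^d\setminus3B)\le4\delta_k$.
By \eqref{eq:approx}, the complement of $(3B)^{q+1}$ has $\mu_k$-measure at most $5(q+1)\delta_k$.
Hence both sequences are tight.
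Passing to a subsequence, we may assume that $\nu_k\to\nu$ and $\mu_k\to\mu$ weakly. The measure $\nu$ is supported in $3B$.

Let $(x_0,\ldots,x_q)$ have distribution $\mu$.
By \eqref{eq:approx}, the marginal of $\mu_k$ on any two positions differs from $\nu_k\otimes\nu_k$ by at most $\delta_k$ on every set.
So the corresponding marginal of $\mu$ is $\nu\otimes\nu$, and (i) holds.
The set of tuples for which the distances $\|x_0-x_i\|$, $1\le i\le q$, are not all equal is open, and it has $\mu_k$-measure $0$ for every $k$. So (ii) holds.

Suppose that $\nu$ is concentrated at one point.
Then, for large $k$, the open ball of radius $1/2$ around this point contains more than three quarters of $X_k$.
This is impossible since $X_k$ is normalized. Thus the system is nontrivial.
\end{proof}

\section{Squared distance functions and their Gram matrices}\label{sec:4}

Let $\nu$ be a probability measure on $\R^d$ with compact support $K$, and assume that $\nu$ is not a point mass.
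Let $\mathcal P$ be the space of polynomials
\[
f(y)=\alpha\|y\|^2+\langle\beta,y\rangle+\gamma\qquad(\alpha,\gamma\in\R,\ \beta\in\R^d)
\]
with $\int f\,d\nu=0$. Its dimension is $d+1$.
The bilinear form $(f,g)=\int fg\,d\nu$ on $\mathcal P$ is positive semidefinite.
By continuity, $(f,f)=0$ holds if and only if $f$ vanishes on $K$.
We denote by $m$ the rank of the Gram matrix of this form, so that
\begin{equation}\label{eq:rank}
m\le d+1 .
\end{equation}

For $z\in K$, we define
\[
N(z)=\int\|z-y\|^2\,d\nu(y),\qquad f_z(y)=N(z)-\|z-y\|^2,\qquad \sigma(z)=(f_z,f_z)^{1/2}.
\]
Then $f_z\in\mathcal P$.
Since $\nu$ is not a point mass, we have $f_z(z)=N(z)>0$. Hence $f_z$ does not vanish on $K$, and $\sigma(z)>0$.
Both $N$ and $\sigma$ are continuous on $K$.

\begin{lemma}\label{lem:gram}
There exist continuous maps $\Phi:\R^d\to\R^m$ and $e:K\to\R^m$ with the following properties.
\begin{itemize}
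\item[{\rm (1)}] $\int\Phi\,d\nu=0$, $\int\|\Phi\|^2\,d\nu=m$, and $\|e(z)\|=1$ for every $z\in K$.
\item[{\rm (2)}] For all $y,z\in K$,
\begin{equation}\label{eq:pairing}
\langle\Phi(y),e(z)\rangle=\frac{f_z(y)}{\sigma(z)}.
\end{equation}
\item[{\rm (3)}] If $m=d+1$, then \eqref{eq:pairing} holds for all $y\in\R^d$ and $z\in K$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\varphi_1,\ldots,\varphi_m\in\mathcal P$ which are orthonormal for the form $(\cdot,\cdot)$, and put
\[
\Phi=(\varphi_1,\ldots,\varphi_m),\qquad e(z)=\frac1{\sigma(z)}\bigl((f_z,\varphi_1),\ldots,(f_z,\varphi_m)\bigr).
\]
These maps are continuous, and the two integrals in (1) follow from the choice of the $\varphi_i$.
The polynomial
\[
g_z=f_z-\sum_{i=1}^m(f_z,\varphi_i)\varphi_i
\]
is orthogonal to all $\varphi_i$. Since the form has rank $m$, it follows that $(g_z,g_z)=0$.
This gives $\|e(z)\|=1$. It also shows that $g_z$ vanishes on $K$, which is (2).
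If $m=d+1$, then the form is positive definite. In this case $g_z$ is the zero polynomial, and (3) follows.
\end{proof}

\section{Equidistant systems of order $d+1$}\label{sec:5}

By Theorem~\ref{thm:sub}, it remains to decide which equidistant systems of order $q=d+1$ can be realized in $\R^d$. This section gives the answer.

\begin{theorem}\label{thm:trivial}
Every equidistant system of order $d+1$ in $\R^d$ is trivial.
\end{theorem}

The order cannot be lowered to $d$.
Indeed, let $x_0$ be a uniformly random vertex of a regular simplex in $\R^d$.
With probability $1/(d+1)$ put $x_1=\cdots=x_d=x_0$, and otherwise let $x_1,\ldots,x_d$ be the other vertices in random order. This is a nontrivial system of order $d$.

To prove Theorem~\ref{thm:trivial}, suppose that $(x_0,\ldots,x_q)$ is a nontrivial equidistant system with distribution $\nu$.
We use the notation of Section~\ref{sec:4} for $\nu$. Almost surely, all $x_i$ lie in $K$. Put
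\[
S=\Phi(x_1)+\cdots+\Phi(x_q).
\]

\begin{lemma}\label{lem:equality}
We have $m=d+1$, and $S=\langle S,e(x_0)\rangle\,e(x_0)$ almost surely.
\end{lemma}

\begin{proof}
The vectors $\Phi(x_i)$ are pairwise independent with mean $0$. By Lemma~\ref{lem:gram}~(1),
\[
\EE\|S\|^2=qm .
\]
By (ii), the value $f_{x_0}(x_i)$ is almost surely the same for $i=1,\ldots,q$. Thus \eqref{eq:pairing} gives
\[
\langle S,e(x_0)\rangle=\frac{q\,f_{x_0}(x_1)}{\sigma(x_0)} .
\]
Since $x_0$ and $x_1$ are independent, we obtain
\[
\EE\langle S,e(x_0)\rangle^2=q^2\int\frac{(f_z,f_z)}{\sigma(z)^2}\,d\nu(z)=q^2 .
\]
As $e(x_0)$ is a unit vector, it follows that
\[
\EE\bigl\|S-\langle S,e(x_0)\rangle\,e(x_0)\bigr\|^2=q(m-q).
\]
The left side is nonnegative, while the right side is nonpositive by \eqref{eq:rank}. Hence both sides are $0$.
\end{proof}

Next we apply this identity to spheres of small radius.

\begin{lemma}\label{lem:small}
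For every $z\in K$, we have $\displaystyle\Phi(z)=\frac{N(z)}{\sigma(z)}\,e(z)$.
\end{lemma}

\begin{proof}
Let $\eta>0$. Since $z$ is in the support of $\nu$, and $x_0$ and $x_1$ are independent, the event
\[
\|x_0-z\|<\eta,\qquad\|x_1-z\|<\eta
\]
has positive probability. On this event, almost surely,
\[
\|x_i-z\|\le\|x_i-x_0\|+\|x_0-z\|=\|x_1-x_0\|+\|x_0-z\|<3\eta\qquad(1\le i\le q).
\]
So there exists a tuple of points of $K$, all within $3\eta$ of $z$, which satisfies the identity of Lemma~\ref{lem:equality}.
Letting $\eta\to0$ and using the continuity of $\Phi$ and $e$, we obtain
\[
\Phi(z)=\langle\Phi(z),e(z)\rangle\,e(z).
\]
By \eqref{eq:pairing}, the coefficient is $f_z(z)/\sigma(z)=N(z)/\sigma(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
Put $\kappa(z)=N(z)/\sigma(z)^2$, which is a positive continuous function on $K$.
Since $m=d+1$, Lemma~\ref{lem:gram}~(3) and Lemma~\ref{lem:small} give
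\[
\langle\Phi(y),\Phi(z)\rangle=\kappa(z)\bigl(N(z)-\|z-y\|^2\bigr)\qquad(y\in\R^d,\ z\in K).
\]
We integrate with respect to $z$. Since $\int\Phi\,d\nu=0$, we obtain
\[
0=\int\kappa(z)\bigl(N(z)-\|z-y\|^2\bigr)\,d\nu(z)\qquad\text{for every }y\in\R^d .
\]
The right side is a polynomial in $y$ whose quadratic part is $-\bigl(\int\kappa\,d\nu\bigr)\|y\|^2$, and $\int\kappa\,d\nu>0$.
This is a contradiction.
\end{proof}

We can now complete the proofs of the main results.

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:general}]
Let $c_d$ be the infimum of $\varepsilon(X)$ over all nondegenerate sets $X\subset\R^d$ with at least two points.
Lemma~\ref{lem:variance} gives $c_d\ge0$.
If $c_d=0$, then Theorem~\ref{thm:sub} yields a nontrivial equidistant system of order $d+1$ in $\R^d$, contrary to Theorem~\ref{thm:trivial}.
Hence $c_d>0$, which proves Theorem~\ref{thm:general}.
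Theorem~\ref{thm:main} follows with $c=c_2$, since $\bar s(X)\le\max_x s(x)\le|A(X)|$.
\end{proof}

\end{document}
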